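\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fF}{\mathfrak F}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}
\title{A short proof of the stability of\\ two-times measurement entropy production}
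\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract.}
Benoist, Bruneau, Jak\v si\'c, Panati and Pillet constructed the two-times
measurement entropy production of an infinite quantum system started in an
arbitrary normal state. They proved that, for ergodic reservoirs, its law depends
on that state only through the small system, and that it is comparable to the law
in the reference state. We give a shorter proof of these results. The vector
representing the decohered state in the natural cone is fixed by the modular
operator. This identifies the law as a spectral measure from the outset, shows
that it is a monotone function of the decohered state, and forces that state to
factorize. The comparison of the laws then reduces to an inequality between two
matrices.}

\tableofcontents

\section{Introduction}

The quantum fluctuation relations have two origins. Kurchan~\cite{Ku} and
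H.~Tasaki~\cite{Ta} obtained them for finite systems from two successive
measurements, while S.~Tasaki and Matsui~\cite{TM} obtained them from the spectral
measure of a relative modular operator. The two constructions produce the same
law, as explained in~\cite{JOPP}.

In this modular picture the system starts in its reference state $\omega$.
Benoist, Bruneau, Jak\v si\'c, Panati and Pillet~\cite{BBJPP1} allowed any normal
initial state $\nu$. They constructed the corresponding law $Q_{\nu,t}$ and found
that ergodicity of the reservoirs makes it almost insensitive to $\nu$. Their
construction is justified by a thermodynamic limit in~\cite{BBJPP2}. Their
stability theorem underlies the treatment of steady state fluctuations
in~\cite{BBJPP3}, and is surveyed in~\cite{BBJPP4}. We know of no proof of it other
than the original one.

The purpose of this note is to give a simpler proof. The argument of~\cite{BBJPP1}
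works with the characteristic function of $Q_{\nu,t}$ along a sequence of
approximating states. It obtains the measure from the theorems of Bochner and
L\'evy, computes it in a basis of matrix units, and bounds its density through
boundary values of Poisson integrals. We work instead with a single vector, the
representative in the natural cone of the state left by the first measurement.
None of the steps just listed is then needed.

The setting is fixed in Sections~\ref{sec-alg}--\ref{sec-ttm}. The theorems are
stated in Section~\ref{sec-main}. Section~\ref{sec-remarks} compares the two proofs
and records the sources of the ingredients. Section~\ref{sec-proofs} contains the
complete proof. Its only inputs are the textbook facts (M1)--(M3) below, von
Neumann's mean ergodic theorem and basic functional analysis.

\subsection{Algebraic setting}
\label{sec-alg}

Let $\cO$ be a unital $C^*$-algebra and $\cS_\cO$ its set of states, with the
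weak$^*$ topology. A $C^*$-dynamics is a strongly continuous one-parameter group
$\tau$ of $*$-automorphisms of $\cO$. For $\omega\in\cS_\cO$ we write
$\omega_t=\omega\circ\tau^t$. The system $(\cO,\tau,\omega)$ is \emph{ergodic} when
$\omega$ is $\tau$-invariant and
\begin{equation}\label{erg}
\lim_{T\to\infty}\frac1{2T}\int_{-T}^T\omega(B^*\tau^t(A)B)\,\dd t
=\omega(A)\,\omega(B^*B),\qquad(A,B\in\cO).
\end{equation}
A state $\omega$ is \emph{modular} when it is KMS at inverse temperature $-1$ for
some $C^*$-dynamics $\varsigma_\omega$, its modular group.

An \emph{open quantum system} is made of a small system $\cS$ and $M$ reservoirs.
The small system has a Hilbert space $\cK_\cS$ of dimension $N<\infty$. Its algebra
$\cO_\cS$ consists of all operators on $\cK_\cS$, and we identify its states with
density matrices. The $j$-th reservoir is a triple $(\cO_j,\tau_j,\omega_j)$, with
$\omega_j$ a $(\tau_j,\beta_j)$-KMS state and $\beta_j>0$. We set
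\[
\cO=\cO_\cS\otimes\cO_1\otimes\cdots\otimes\cO_M,\qquad
\omega_\cS=\one/N,\qquad
\omega_\cR=\omega_1\otimes\cdots\otimes\omega_M.
\]
The reference state $\omega=\omega_\cS\otimes\omega_\cR$ is modular, with
\begin{equation}\label{mod-prod}
\varsigma_\omega^\theta
=\mathrm{Id}\otimes\varsigma_{\omega_1}^\theta\otimes\cdots\otimes\varsigma_{\omega_M}^\theta,
\qquad
\varsigma_{\omega_j}^\theta=\tau_j^{-\beta_j\theta}.
\end{equation}
Directly coupled reservoirs correspond to $N=1$. The form of the interacting
dynamics $\tau$ will play no role. The restriction of $\nu\in\cS_\cO$ to $\cO_\cS$
is written $\nu_\cS$.

\subsection{Modular structure}

Fix a system $(\cO,\tau,\omega)$ with $\omega$ modular. Let $(\cH,\pi,\Omega)$ be
the GNS representation of $\omega$, and let $\fM=\pi(\cO)''$. As in~\cite{BBJPP1},
$\pi$ is taken to be faithful and is dropped from the notation.\footnote{Faithfulness
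of $\pi$ is used only for the uniqueness statement of Theorem~\ref{thm-ext}.} The
predual $\fM_*$ is the Banach space of normal functionals on $\fM$, and its dual is
$\fM$. We write $\cN\subset\fM_*$ for the normal states, and we identify them with
their restrictions to $\cO$. We use the following facts.

\begin{enumerate}[(M1)]
\item $\Omega$ is cyclic and separating for $\fM$. Its modular operator
$\Delta_\omega$ and conjugation $J$ satisfy $\Delta_\omega\Omega=\Omega$ and
$J\Delta_\omega J=\Delta_\omega^{-1}$. The subspace $\fM\Omega$ is a core for
$\Delta_\omega^{1/2}$, and $J\Delta_\omega^{1/2}A\Omega=A^*\Omega$ for $A\in\fM$. The
formula $\varsigma_\omega^\theta(A)=\Delta_\omega^{\ii\theta}A\Delta_\omega^{-\ii\theta}$
holds on $\cO$ and extends $\varsigma_\omega$ to $\fM$.
See~\cite[Section~2.5.2]{BR1} and~\cite[Section~5.3.1]{BR2}.

\item The natural cone $\cH^+$ is preserved by every $\Delta_\omega^{\ii\theta}$. For
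each positive $\mu\in\fM_*$ it contains exactly one vector $\Omega_\mu$ such that
$\mu=\langle\Omega_\mu,\,\cdot\;\Omega_\mu\rangle$, and $\Omega_\omega=\Omega$.
See~\cite[Section~2.5.4]{BR1}.

\item For faithful $\rho\in\cN$, the relative modular operator $\Delta_{\rho|\omega}$
is self-adjoint, positive and injective. For $\alpha\in\ii\rr$, the Connes cocycle
$[D\rho:D\omega]_\alpha=\Delta_{\rho|\omega}^\alpha\Delta_\omega^{-\alpha}$ belongs to
$\fM$. See~\cite[Appendix~C]{AM}.
\end{enumerate}

Our standing assumption on the dynamics is:
\begin{quote}
{\bf (Reg)} For every $t\in\rr$, $\omega_t$ extends to a faithful normal state on $\fM$.
\end{quote}
It follows from Assumption (Reg1) of~\cite{BBJPP1}, which asks that $\tau$ extend to
a $W^*$-dynamics on $\fM$. Assumption (Reg2) of that paper is not needed.

\subsection{Two-times measurement entropy production}
\label{sec-ttm}

For a finite system in the state $\nu$, one measures $-\log\omega$ at times $0$ and
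$t$, and $Q_{\nu,t}$ is the law of the increment. The first measurement turns $\nu$
into $\bar\nu=\sum_aP_a\nu P_a$, where the $P_a$ are the eigenprojections of
$\omega$. This matrix is the mean of $\omega^{-\ii\theta}\nu\,\omega^{\ii\theta}$ over
$\theta$, and
$\int\e^{-\alpha s}\dd Q_{\nu,t}(s)=\tr(\bar\nu\,\omega_{-t}^\alpha\omega^{-\alpha})$.
This leads to the general definition proposed in~\cite{BBJPP1},
\begin{equation}\label{def-F}
\fF_{\nu,t}(\alpha)=\lim_{R\to\infty}\frac1R\int_0^R
\nu\circ\varsigma_\omega^\theta\big([D\omega_{-t}:D\omega]_\alpha\big)\,\dd\theta,
\qquad(\nu\in\cN,\ \alpha\in\ii\rr).
\end{equation}

\subsection{Main results}
\label{sec-main}

The four theorems below are Theorems~1.3, 1.5, 1.6 and~1.7 of~\cite{BBJPP1}, with
slightly more precise conclusions in the first and the third.\footnote{Theorem~1.4
of~\cite{BBJPP1} collects the fluctuation relations for $\nu=\omega$. It goes back
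to~\cite{TM}, plays no part in the stability result, and is not discussed here.}
In all of them $t\in\rr$ is arbitrary.

\begin{theorem}\label{thm-exist}
Let $\nu\in\cN$. The limit
\begin{equation}\label{def-bar}
\bar\nu=\lim_{R\to\infty}\frac1R\int_0^R\nu\circ\varsigma_\omega^\theta\,\dd\theta
\end{equation}
exists in norm and belongs to $\cN$. The limit~\eqref{def-F} exists, and exactly one
Borel probability measure $Q_{\nu,t}$ on $\rr$ satisfies
\begin{equation}\label{def-Q}
\fF_{\nu,t}(\alpha)=\int_\rr\e^{-\alpha s}\,\dd Q_{\nu,t}(s),\qquad(\alpha\in\ii\rr).
\end{equation}
It is the spectral measure of $-\log\Delta_{\omega_{-t}|\omega}$ for the vector
$\Omega_{\bar\nu}$.
\end{theorem}

\begin{theorem}\label{thm-erg}
If $(\cO,\varsigma_\omega,\omega)$ is ergodic, then $Q_{\nu,t}=Q_{\omega,t}$ for every
$\nu\in\cN$.
\end{theorem}

The central result concerns open systems.

\begin{theorem}\label{thm-open}
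Let $(\cO,\tau,\omega)$ be an open quantum system whose reservoirs
$(\cO_j,\tau_j,\omega_j)$ are all ergodic, and let $\nu\in\cN$.
\begin{enumerate}[\rm(1)]
\item The measure $Q_{\nu,t}$ is the spectral measure of
$-\log\Delta_{\omega_{-t}|\omega}$ for the vector $\Omega_{\nu_\cS\otimes\omega_\cR}$,
and for $\alpha\in\ii\rr$,
\[
\fF_{\nu,t}(\alpha)
=\nu_\cS\otimes\omega_\cR\big([D\omega_{-t}:D\omega]_\alpha\big)
=\langle\Omega_{\nu_\cS\otimes\omega_\cR},
\Delta_{\omega_{-t}|\omega}^\alpha\Omega_{\nu_\cS\otimes\omega_\cR}\rangle.
\]
\item Let $\gamma\ge0$ and $\Gamma\le1$ be the smallest and the largest eigenvalue of
$\nu_\cS$. Then $Q_{\nu,t}\ll Q_{\omega,t}$ and, $Q_{\omega,t}$-almost everywhere,
\[
N\gamma\le\frac{\dd Q_{\nu,t}}{\dd Q_{\omega,t}}\le N\Gamma\le N.
\]
\end{enumerate}
\end{theorem}

Finally, normality of $\nu$ can be dropped. Probability measures on $\rr$ carry the
weak topology.

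\begin{theorem}\label{thm-ext}
Under the hypotheses of Theorem~\ref{thm-erg} or of Theorem~\ref{thm-open}, the map
$\nu\mapsto Q_{\nu,t}$ has a unique continuous extension from $\cN$ to $\cS_\cO$. The
conclusions of the respective theorem hold for all $\nu\in\cS_\cO$, with
$\fF_{\nu,t}$ defined by~\eqref{def-Q}.
\end{theorem}

\subsection{Remarks}
\label{sec-remarks}

\noindent{\bf 1. Comparison with the original proof.}
Both proofs begin with von Neumann's ergodic theorem and a density argument, a step
which~\cite{BBJPP1} attributes in part to~\cite{AJPP}. They differ from then on.
\begin{itemize}
\item We observe that $\Omega_{\bar\nu}$ is fixed by $\Delta_\omega$ for every normal
$\nu$, so that the spectral theorem provides $Q_{\nu,t}$. This replaces the
verification of positive definiteness, Bochner's theorem and L\'evy's continuity
theorem. In~\cite{BBJPP1} a spectral representation for $\nu\ne\omega$ appears only
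under the ergodicity hypotheses, at the end of a computation.
\item The same observation applies to unnormalized functionals, so the law is an
additive, hence increasing, function of $\bar\nu$. Part~(2) of
Theorem~\ref{thm-open} is then the matrix inequality
$\gamma\one\le\nu_\cS\le\Gamma\one$. This replaces the cyclic subspace argument for
absolute continuity and the differentiation theorem for Poisson integrals.
\item The state $\bar\nu$ is found by looking at the marginals of
$\Omega_{\bar\nu}$. No basis and no approximating sequence are involved.
\end{itemize}

\medskip
\noindent{\bf 2. Sources of the ingredients.}
Lemma~\ref{lem-mean} is a classical noncommutative mean ergodic theorem; see Kov\'acs
and Sz\H ucs~\cite{KS} and Radin~\cite{Ra}. Lemma~\ref{lem-eig} says that an ergodic
KMS state is weakly mixing. It is the theorem of Jak\v si\'c and Pillet~\cite{JP},
which builds on work of Jadczyk~\cite{Ja}; see also~\cite[Lemma~2.1]{MV}. Some such
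fact is required, since products of ergodic systems need not be ergodic, and it is
implicit in the description of $\Ker\log\Delta_\omega$ used in~\cite{BBJPP1}. The use
of a compact operator commuting with the dynamics in Section~\ref{sec-open} is the
classical way to treat products of weakly mixing systems~\cite{Ha}. Both lemmas are
proved below, and we claim neither statement as new. Our contribution is to organize
the proof around Lemma~\ref{lem-key}, which extends to all invariant functionals the
familiar identity~\cite{JOPP,BBJPP1} for $\mu=\omega$.

\medskip
\noindent{\bf 3. Other reference states of $\cS$.}
If $\omega_\cS$ is any faithful state, with eigenprojections $P_a$, the argument of
Section~\ref{sec-open} gives $\bar\nu=(\sum_aP_a\nu_\cS P_a)\otimes\omega_\cR$. For
$b,c\ge0$, Lemma~\ref{lem-key} then turns $b\,\omega_\cS\le\nu_\cS\le c\,\omega_\cS$ into
$b\,Q_{\omega,t}\le Q_{\nu,t}\le c\,Q_{\omega,t}$.

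\section{Proofs}
\label{sec-proofs}

We fix $t$ and abbreviate $\Delta=\Delta_\omega$, $\varsigma=\varsigma_\omega$ and
$u_\alpha=[D\omega_{-t}:D\omega]_\alpha$. Let $\cI$ be the convex cone of positive
$\varsigma$-invariant elements of $\fM_*$. For $\mu\in\cI$, let $q_\mu$ be the spectral
measure of $-\log\Delta_{\omega_{-t}|\omega}$ for the vector $\Omega_\mu$. The proofs
rest on three lemmas.

\begin{lemma}\label{lem-mean}
For $\nu\in\cN$, the limit~\eqref{def-bar} exists in the norm of $\fM_*$, and $\bar\nu$
is a state in $\cI$.
\end{lemma}

\begin{proof}
The maps $m_R(\phi)=R^{-1}\int_0^R\phi\circ\varsigma^\theta\,\dd\theta$ are linear
contractions of $\fM_*$, so it is enough to prove their convergence on a dense
subspace. The functionals $\phi_\Psi=\langle\Psi,\,\cdot\;\Omega\rangle$, $\Psi\in\cH$,
form such a subspace by the Hahn--Banach theorem: if they all vanish at $A\in\fM$, then
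$A\Omega=0$ and hence $A=0$. Since $\|\phi_\Psi\|\le\|\Psi\|$ and
$\phi_\Psi\circ\varsigma^\theta=\phi_{\Delta^{-\ii\theta}\Psi}$, von Neumann's mean
ergodic theorem for the unitary group $\Delta^{-\ii\theta}$ shows that
$m_R(\phi_\Psi)$ converges. The limit $\bar\nu$ of the normal states $m_R(\nu)$ is a
normal state. It is invariant because
$\|m_R(\nu)\circ\varsigma^\theta-m_R(\nu)\|\le2|\theta|/R$.
\end{proof}

\begin{lemma}\label{lem-key}
Let $\mu,\mu'\in\cI$.
\begin{enumerate}[\rm(1)]
\item $\Delta^{\ii\theta}\Omega_\mu=\Omega_\mu$ for all $\theta\in\rr$, and for
$\alpha\in\ii\rr$,
\begin{equation}\label{key}
\mu(u_\alpha)=\langle\Omega_\mu,\Delta_{\omega_{-t}|\omega}^\alpha\Omega_\mu\rangle
=\int_\rr\e^{-\alpha s}\,\dd q_\mu(s).
\end{equation}
\item $q_{a\mu+b\mu'}=a\,q_\mu+b\,q_{\mu'}$ for $a,b\ge0$. If $\mu\le\mu'$, then
$q_\mu\le q_{\mu'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
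(1) The vector $\Delta^{-\ii\theta}\Omega_\mu$ lies in $\cH^+$ and represents
$\mu\circ\varsigma^\theta=\mu$. By the uniqueness in (M2), it equals $\Omega_\mu$.
Thus $u_\alpha\Omega_\mu=\Delta_{\omega_{-t}|\omega}^\alpha\Delta^{-\alpha}\Omega_\mu
=\Delta_{\omega_{-t}|\omega}^\alpha\Omega_\mu$, which gives~\eqref{key}.

(2) The left side of~\eqref{key} is linear in $\mu$, and a finite measure is
determined by its Fourier transform. This proves the first claim. If $\mu\le\mu'$,
then $\mu'-\mu\in\cI$, and so $q_{\mu'}=q_\mu+q_{\mu'-\mu}\ge q_\mu$.
\end{proof}

\begin{lemma}\label{lem-eig}
If $(\cO,\varsigma,\omega)$ is ergodic, then every eigenvector of $\Delta$ is a
multiple of $\Omega$.
\end{lemma}

\begin{proof}
By polarization and the density of $\cO\Omega$, condition~\eqref{erg} says that for
$A\in\cO$ the bounded family $(2T)^{-1}\int_{-T}^T\varsigma^\theta(A)\,\dd\theta$
converges weakly to $\omega(A)\one$. If $\xi$ and $\eta$ are eigenvectors of $\Delta$
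with the same eigenvalue, then $\langle\xi,\varsigma^\theta(A)\eta\rangle$ does not
depend on $\theta$. Therefore
\begin{equation}\label{scalar}
\langle\xi,A\eta\rangle=\omega(A)\langle\xi,\eta\rangle
\end{equation}
for $A\in\cO$, and by weak continuity for $A\in\fM$.

Let $\Delta\xi=\lambda\xi$ with $\|\xi\|=1$. Applying~\eqref{scalar} to $AA^*$ with
$\eta=\xi$, we get
\[
|\langle\xi,A\Omega\rangle|\le\|A^*\xi\|=\|A^*\Omega\|=\|\Delta^{1/2}A\Omega\|,
\qquad(A\in\fM).
\]
Since $\fM\Omega$ is a core, $|\langle\xi,\Psi\rangle|\le\|\Delta^{1/2}\Psi\|$ for all
$\Psi\in\Dom\Delta^{1/2}$. The choice $\Psi=\xi$ gives $\lambda\ge1$. The same bound
applies to the eigenvalue $\lambda^{-1}$ of $J\xi$, so $\lambda=1$. We may therefore
take $\eta=\Omega$ in~\eqref{scalar}. This shows that
$\xi-\langle\Omega,\xi\rangle\Omega$ is orthogonal to $\fM\Omega$, and hence vanishes.
\end{proof}

\subsection{Proof of Theorems~\ref{thm-exist} and~\ref{thm-erg}}

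By Lemma~\ref{lem-mean}, the limit~\eqref{def-F} exists and equals $\bar\nu(u_\alpha)$,
where $\bar\nu$ is a state in $\cI$. By~\eqref{key}, the probability measure
\begin{equation}\label{Q-q}
Q_{\nu,t}=q_{\bar\nu}
\end{equation}
satisfies~\eqref{def-Q}, and its Fourier transform determines it. This proves
Theorem~\ref{thm-exist}.

In the ergodic case, Lemmas~\ref{lem-key}(1) and~\ref{lem-eig} show that the unit
vector $\Omega_{\bar\nu}$ is a multiple of $\Omega$. Hence $\bar\nu=\omega=\bar\omega$,
and Theorem~\ref{thm-erg} follows.\qed

\subsection{Proof of Theorem~\ref{thm-open}}
\label{sec-open}

The GNS representation of the product state $\omega$ is the tensor product of those of
its factors, so $\cH=\cH_\cS\otimes\cH_1\otimes\cdots\otimes\cH_M$ and
$\Omega=\Omega_\cS\otimes\Omega_1\otimes\cdots\otimes\Omega_M$. Write
$\Delta_j=\Delta_{\omega_j}$. From~\eqref{mod-prod} and
$\Delta^{\ii\theta}A\Omega=\varsigma^\theta(A)\Omega$ we have
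\[
\Delta^{\ii\theta}=\one\otimes\Delta_1^{\ii\theta}\otimes\cdots\otimes\Delta_M^{\ii\theta}.
\]
Each $(\cO_j,\varsigma_{\omega_j},\omega_j)$ is ergodic, since~\eqref{erg} is
unaffected by a rescaling of time.

\medskip
\noindent{\bf (1)} Let $\rho_j$ be the density matrix on $\cH_j$ obtained from
$|\Omega_{\bar\nu}\rangle\langle\Omega_{\bar\nu}|$ by tracing out the other factors.
Since $\Delta^{\ii\theta}$ fixes $\Omega_{\bar\nu}$, the operator $\rho_j$ commutes with
every $\Delta_j^{\ii\theta}$. An eigenspace of $\rho_j$ for a nonzero eigenvalue is thus
finite dimensional and invariant under this group, so it is spanned by eigenvectors of
$\Delta_j$. By Lemma~\ref{lem-eig} it equals $\cc\Omega_j$. Hence
$\rho_j=|\Omega_j\rangle\langle\Omega_j|$ for every $j$, which means that
\[
\Omega_{\bar\nu}=\Phi\otimes\Omega_1\otimes\cdots\otimes\Omega_M
\]
for some $\Phi\in\cH_\cS$. The state $\bar\nu$ is therefore the product of its
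restriction to $\cO_\cS$ with $\omega_\cR$. That restriction is $\nu_\cS$, because
$\varsigma$ fixes $\cO_\cS$ pointwise. Thus
\[
\bar\nu=\nu_\cS\otimes\omega_\cR,
\]
and Part~(1) follows from~\eqref{Q-q} and~\eqref{key}.

\medskip
\noindent{\bf (2)} Tensoring $\gamma\one\le\nu_\cS\le\Gamma\one$ with $\omega_\cR$ gives
$N\gamma\,\omega\le\nu_\cS\otimes\omega_\cR\le N\Gamma\,\omega$. By
Lemma~\ref{lem-key}(2),
\[
N\gamma\,Q_{\omega,t}\le Q_{\nu,t}\le N\Gamma\,Q_{\omega,t},
\]
which is the assertion.\qed

\subsection{Proof of Theorem~\ref{thm-ext}}

Since $\pi$ is faithful, for self-adjoint $A\in\cO$ the supremum of $\nu(A)$ over $\cN$
is the top of the spectrum of $A$, which is also its supremum over $\cS_\cO$. By the
Hahn--Banach theorem, the convex set $\cN$ is dense in $\cS_\cO$. There is therefore at
most one continuous extension.

In the case of Theorem~\ref{thm-erg}, the constant map is such an extension. In the
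case of Theorem~\ref{thm-open}, we have $\nu_\cS\otimes\omega_\cR\in\cI$ for every
$\nu\in\cS_\cO$, and we set $Q_{\nu,t}=q_{\nu_\cS\otimes\omega_\cR}$. This agrees
with~\eqref{Q-q} on $\cN$. Part~(1) holds by~\eqref{key}, and the proof of Part~(2) is
unchanged. For continuity, let $\nu,\nu'\in\cS_\cO$ and let $\epsilon$ be the operator
norm of $\nu_\cS-\nu'_\cS$. Then
$\nu_\cS\otimes\omega_\cR\le\nu'_\cS\otimes\omega_\cR+N\epsilon\,\omega$, and likewise with
$\nu$ and $\nu'$ exchanged. Lemma~\ref{lem-key}(2) gives
\[
|Q_{\nu,t}(E)-Q_{\nu',t}(E)|\le N\epsilon
\]
for every Borel set $E$. As $\cO_\cS$ is finite dimensional, $\epsilon\to0$ when
$\nu'\to\nu$ in $\cS_\cO$. The extension is thus continuous, even in total
variation.\qed

\end{document}
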